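\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\dl}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\iy}{\infty}
\newcommand{\inv}{^{-1}}
\newcommand{\tl}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}\nopagebreak}

\begin{document}

\begin{center}{\bf An Elementary Evaluation of a Wiener-Hopf + Hankel Determinant\\ with Jump Symbol}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained derivation of the asymptotics of the determinants of truncated Wiener-Hopf $\pm$ Hankel operators whose symbol is $e^{-2\pi i\al}$ on $(-1,1)$ and $1$ elsewhere. The formula stated for the plus sign by Basor, Ehrhardt and Widom has an incorrect exponent and constant. We prove the correct one throughout their range $|\Re\al|<1/2$. Two simple comparisons reduce the problem to a Cauchy determinant, and no asymptotic theorem for Toeplitz or Toeplitz + Hankel determinants is assumed.
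\end{abstract}

\head{I. Introduction}

Generating functions for eigenvalue counts in random matrix theory are often determinants of truncated convolution operators. Given a symbol $\s$ with $\s-1\in L^1(\mathbf R)$, set
\[k(x)=\frac1{2\pi}\int_{-\iy}^{\iy}(\s(\xi)-1)\,e^{-ix\xi}\,d\xi.\]
On $L^2(0,R)$ let $W_R(\s)$ be the identity plus the operator with kernel $k(x-y)$, and let $H_R(\s)$ have kernel $k(x+y)$. The operators $W_R(\s)\pm H_R(\s)$ describe the hard edge of the Laguerre ensembles with parameter $\mp1/2$. Counting the eigenvalues in an interval leads to a symbol with jumps, to which the Szeg\H o limit theorems do not apply.

For Toeplitz matrices with such symbols the asymptotics go back to Fisher and Hartwig \cite{FH}, and were proved by localization in \cite{Ba,Bo}. Basor and Widom \cite{BW} carried them over to $W_R(\s)$ by discretization. Toeplitz + Hankel matrices were studied in \cite{BE1}. The case of even symbols with jumps was settled in \cite{BE2}, using the machinery built for the Fisher-Hartwig conjecture, and again in \cite{DIK} by Riemann-Hilbert methods.

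Basor, Ehrhardt and Widom \cite{BEW} compared the continuous determinant with a Toeplitz + Hankel determinant and then quoted the asymptotics of the latter. Their comparison uses identities of Borodin-Okounkov type, a regularization of the symbol, an invertibility analysis of singular matrix kernels, and an analyticity argument to remove exceptional parameters. Later Bothner, Its and Prokhorov \cite{BIP} and Charlier \cite{Ch} treated the general Bessel kernel, with positive symbols, by Painlev\'e and Riemann-Hilbert analysis.

As in \cite{BEW} we take
\[\s(\xi)=\begin{cases}e^{-2\pi i\al}&\text{if }|\xi|<1,\\ 1&\text{if }|\xi|>1,\end{cases}
\qquad\text{so that}\qquad k(x)=(e^{-2\pi i\al}-1)\,\frac{\sin x}{\pi x}.\]

\medskip
\noindent{\bf Theorem}. {\it Let $|\Re\al|<1/2$ and let $G$ denote the Barnes function. Then as $R\to\iy$}
\begin{equation}\label{main}
\det\,(W_R(\s)\pm H_R(\s))\sim e^{-2i\al R}\,e^{\mp i\pi\al/2}\,(4R)^{-\al^2}\,G(1+\al)\,G(1-\al).
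\end{equation}

This is not the formula stated in (the arXiv version of) \cite{BEW}, where the right side for the plus sign reads
\[e^{-2i\al R}\,R^{-3\al^2}\,2^{4\al^2}\,G(1-2\al)\,G(1+2\al).\]
\emph{That formula is false for every $\al\ne0$ in the strip}, since its quotient by the right side of (\ref{main}) is a constant times $R^{-2\al^2}$. Independent confirmation comes from \cite[(1.35)]{BIP} and \cite[Theorem~1.1]{Ch}, which for imaginary $\al$ and Bessel order $\mp1/2$ agree with (\ref{main}). The error lies in the discrete result quoted in \cite{BEW}. The exponent $-3\al^2$ in \cite[Theorem~2.4]{BE2} belongs to a symbol with equal jump parameters at $\pm i$, whereas an even symbol has opposite ones. We shall see at the end that the comparison made in \cite{BEW} is correct.

Our proof rests on two facts. A smooth change in the logarithm of a symbol changes the determinant by an explicit factor. And if a symbol differs from $1$ only on a short interval, then kernels which are smooth there, apart from oscillating exponentials, may be discarded. The first fact lets us shrink the symbol to a small neighborhood of its jump. The second then removes the Hankel part. The first, used again, expands the symbol to the pure jump whose Toeplitz determinant is a Cauchy determinant. The second also gives the passage from matrices to integral operators.

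Several ingredients are old. Reduction to a pure jump is the method of \cite{Ba,Bo}. For the symbols we use, the first fact is a case of the localization theorems there and in \cite{BE1}; we prove it directly by differentiating in a parameter, a device also used in \cite{BE1}. Discretization is the idea of \cite{BW}, and comparisons of the Dirichlet and sine kernels on a short arc are familiar for prolate spheroidal functions \cite{BBK}. The simplification here is the passage through a symbol of small support. Beyond standard facts about Fourier series and the trace norm, we need only Cauchy's determinant formula and the infinite products for the sine and for $G$.

Section~II establishes the two facts. Section~III applies them to the Toeplitz $\pm$ Hankel determinants, and Section~IV deduces the Theorem.

\head{II. Comparison formulas for truncated determinants}

Fix $\al$ with $|\Re\al|<1/2$ and put $\tau=-2\pi i\al$. The letter $C$ denotes constants depending only on $\al$. Functions on the circle are written as $2\pi$-periodic functions of $x$. We write $f_k$ for the Fourier coefficients of $f$, and $\tl f(x)=f(-x)$, $z=e^{ix}$. As usual
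\[T_n(\ph)=(\ph_{j-k})_{j,k=0}^{n-1},\qquad H_n(\ph)=(\ph_{j+k+1})_{j,k=0}^{n-1}.\]
All our symbols have the form $e^{\tau m}$ with $m$ measurable and $0\le m\le1$. We set
\[D_n(m)=\det T_{2n}(e^{\tau m}),\qquad D_n^\pm(m)=\det\,(T_n(e^{\tau m})\pm H_n(e^{\tau m})),\]
the second only for even $m$.

In $L^2(-\pi,\pi)$ use the orthonormal basis $e_j=e^{ijx}/\sqrt{2\pi}$, $j\in\mathbf Z+\frac12$. Multiplication by $\ph$ has matrix $(\ph_{j-k})$, and the reflection $Jf=\tl f$ takes $e_j$ to $e_{-j}$. Let $P$ be the projection onto the span of the $e_j$ with $|j|<n$, and let $Q=I-P$. The kernel of $P$ is $d_n(x-y)$, where
\[d_n(x)=\frac{\sin nx}{2\pi\sin(x/2)}.\]
Thus $D_n(m)$ is the determinant of $Pe^{\tau m}P$ on $\ran P$. Using the vectors $e_j\pm e_{-j}$ we see that $D_n^\pm(m)$ is the determinant of its restriction to the even, respectively odd, functions. When these are identified with $L^2(0,\pi)$, the projection $P$ becomes the projection $P^\pm$ with kernel $d_n(x-y)\pm d_n(x+y)$.

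The hypothesis on $\al$ gives
\[\Re\,(e^{i\pi\Re\al}\,e^{\tau m})\ge e^{-2\pi|\Im\al|}\cos(\pi\Re\al)>0.\]
Hence for every orthogonal projection $K$ the operator $Ke^{\tau m}K$ is invertible on $\ran K$, and
\begin{equation}\label{inv}
\|(Ke^{\tau m}K)\inv\|\le C.
\end{equation}
In particular none of our determinants vanishes.

\medskip
We first consider a change of kernel. Let $K$ be $P$ on $L^2(-\pi,\pi)$ or $P^\pm$ on $L^2(0,\pi)$, and suppose that on this space $m$ vanishes outside an interval $\Om$. Put $\gamma=e^{\tau m}-1$ and let $K_\Om$ be the compression of $K$ to $L^2(\Om)$. Let $X:\ran K\to L^2(\Om)$ be multiplication by $\gamma$, and let $Y:L^2(\Om)\to\ran K$ be the restriction of $K$. Then
\[XY=\gamma K_\Om,\qquad I+YX=Ke^{\tau m}K.\]
So $\det(I+\gamma K_\Om)$ equals $D_n(m)$ or $D_n^\pm(m)$, respectively. By (\ref{inv}) the inverse $(I+XY)\inv=I-X(I+YX)\inv Y$ has norm at most $C$. Since $|\det(I+B)-1|\le e^{\|B\|_1}-1$, where $\|\cdot\|_1$ is the trace norm, we obtain for every trace class $L$ on $L^2(\Om)$
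\begin{equation}\label{ker}
\left|\frac{\det\,(I+\gamma\,(K_\Om+L))}{\det\,(I+\gamma K_\Om)}-1\right|\le e^{C\|L\|_1}-1.
\end{equation}

The trace norms we need are easily estimated. A kernel $e^{it(x\pm y)}$ on $L^2(\Om)$ has rank one and trace norm $|\Om|$. So if $r(x)=\int e^{itx}\,d\nu(t)$ on $\Om\pm\Om$, for a measure $\nu$ of total variation $\|\nu\|$, then
\begin{equation}\label{trn}
\|r(x\pm y)\|_1\le\|\nu\|\,|\Om|.
\end{equation}
If $f$ is smooth near a compact interval, it has such a representation on that interval: cut it off and use Fourier inversion. The same then holds for $f(x)\sin nx$, \emph{with $\|\nu\|$ bounded independently of $n$}.

\medskip
Next we consider a change of symbol. Suppose that $b$ is smooth and periodic and that both $m$ and $m+b$ take values in $[0,1]$. Put
\[q(m,b)=\sum_{k}|k|\,(m_{-k}+\tfrac12b_{-k})\,b_k.\]
We shall prove that as $n\to\iy$
\begin{equation}\label{T}
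\frac{D_n(m+b)}{D_n(m)}\sim\exp\big(2n\tau b_0+\tau^2q(m,b)\big),
\end{equation}
and that if $m$ and $b$ are even then
\begin{equation}\label{TH}
\frac{D_n^\pm(m+b)}{D_n^\pm(m)}\sim\exp\Big(n\tau b_0\pm\frac\tau4\,(b(0)-b(\pi))+\frac{\tau^2}2\,q(m,b)\Big).
\end{equation}

For $0\le t\le1$ let $g=\tau(m+tb)$, $\ph=e^g$, and let $A=P\ph P$ on $\ran P$. Take $E=I$ for (\ref{T}) and $E=(I\pm J)/2$ for (\ref{TH}); in each case $E$ commutes with $P$, $\ph$ and $b$. The logarithmic $t$-derivative of the determinant of $A$ on $\ran EP$ is
\begin{equation}\label{der}
\tau\tr\,(EA\inv P\ph bP)=\tau\tr\,(EPbP)+\tau\sum_{k\ne0}b_k\tr\,(EA\inv P\ph Qz^kP).
\end{equation}
For the first term we have
\[\tr PbP=2nb_0,\qquad \tr JPbP=\sum_{|j|<n}b_{2j}\to\sum_{k\ \rm odd}b_k=\tfrac12\,(b(0)-b(\pi)).\]
For the others we claim that, for fixed $k\neq0$ and $t$,
\begin{equation}\label{claim}
\tr\,(A\inv P\ph Qz^kP)\to|k|\,g_{-k},\qquad \tr\,(JA\inv P\ph Qz^kP)\to0.
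\end{equation}
Both traces are at most $C|k|$ in absolute value, by (\ref{inv}) and because $Qz^kP$ has rank at most $|k|$. So (\ref{T}) and (\ref{TH}) follow from (\ref{claim}) by integrating (\ref{der}) over $t$ and using dominated convergence.

To prove (\ref{claim}) we may assume $k>0$, since conjugation by $J$ replaces $g$ by $\tl g$ and $k$ by $-k$. For large $n$ the operator $Qz^kP$ takes $e_{n+l-k}$ to $e_{n+l}$ for $l=\frac12,\dots,k-\frac12$, and annihilates the other basis vectors. Shift all indices by $-n$. This leaves $\ph$ unchanged and turns $P$ into the projection $P'$ onto the indices $-2n<j<0$. The two traces become
\[\sum_l\langle v_{n,l},e_{l-k}\rangle\quad\text{and}\quad\sum_l\langle v_{n,l},e_{k-l-2n}\rangle,
\qquad v_{n,l}=(P'\ph P')\inv P'\ph e_l.\]
Let $\Pi$ be the projection onto all indices $j<0$, and put $v_l=(\Pi\ph\Pi)\inv\Pi\ph e_l$. Since $P'\ph v_l=P'\ph e_l$,
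\[v_{n,l}=P'v_l+(P'\ph P')\inv P'\ph\,(v_l-P'v_l),\]
and by (\ref{inv}) this tends to $v_l$ in norm. The second trace therefore tends to zero, and it remains to show that
\begin{equation}\label{id}
\sum_l\langle v_l,e_{l-k}\rangle=k\,g_{-k}.
\end{equation}

It is enough to do this when $g$ is a trigonometric polynomial. Indeed, the Fej\'er means of $m+tb$ take values in $[0,1]$ and converge in $L^2$. The corresponding operators $\Pi\ph\Pi$ converge strongly, and by (\ref{inv}) so do their inverses. Thus both sides of (\ref{id}) converge.

For a trigonometric polynomial $g$ write $\ph=\ph^-\ph^+$, where
\[\ph^-=\exp\sum_{j<0}g_jz^j=\sum_{p\ge0}a_pz^{-p},\qquad 1/\ph^-=\sum_{p\ge0}a'_pz^{-p}.\]
Then $v_l=(\ph^-)\inv\Pi\ph^-e_l$, because this vector lies in $\ran\Pi$ and $\Pi\ph^+(I-\Pi)=0$. Hence
\[\sum_l\langle v_l,e_{l-k}\rangle=\sum_l\sum_{l<p\le k}a_p\,a'_{k-p}=\sum_{p=1}^kp\,a_p\,a'_{k-p}.\]
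The last sum is the coefficient of $z^{-k}$ in $-z\,\frac{d}{dz}\log\ph^-$, which is $k\,g_{-k}$. This proves (\ref{id}), and with it (\ref{T}) and (\ref{TH}).

\head{III. The discrete determinants in the two-jump case}

Fix $h\in(0,\pi)$ and let $\chi$ be the characteristic function of the arc $(-h,h)$. We shall show that as $n\to\iy$
\begin{equation}\label{disc}
D_n^\pm(\chi)\sim e^{-2i\al nh}\,e^{\mp i\pi\al/2}\,(4n\sin h)^{-\al^2}\,G(1+\al)\,G(1-\al).
\end{equation}
We may assume $\al\ne0$.

We start from the sawtooth function $s(x)=(x-h)/2\pi$, $h<x<h+2\pi$, for which
\[(e^{\tau s})_k=e^{\tau/2}\,e^{-ikh}\,\frac{\sin\pi\al}{\pi(\al+k)}.\]
The factors $e^{-ikh}$ do not affect the Toeplitz determinant. Cauchy's formula gives
\[\det\Big(\frac1{\al+j-k}\Big)_{j,k=1}^N=\al^{-N}\prod_{p=1}^{N-1}\Big(1-\frac{\al^2}{p^2}\Big)^{p-N},\]
and so, by the product formula for the sine,
\[e^{-n\tau}D_n(s)=\prod_{p=1}^\iy\Big(1-\frac{\al^2}{p^2}\Big)^{\min(p,2n)}.\]
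The factors with $p>2n$ have product tending to $e^{-\al^2}$. For the others we use
\[G(1+\al)\,G(1-\al)=e^{-(1+\gamma_E)\al^2}\prod_{p=1}^\iy\Big(1-\frac{\al^2}{p^2}\Big)^pe^{\al^2/p},\]
where $\gamma_E$ is Euler's constant. The result is
\begin{equation}\label{cauchy}
e^{-n\tau}D_n(s)\sim(2n)^{-\al^2}\,G(1+\al)\,G(1-\al).
\end{equation}

Now take $0<\dl<h/2$ and a smooth probability density $\mu$ supported in $\Om=(h-\dl,h)$. Define the periodic function $\psi$ by
\[\psi(x)=\int_{-\pi}^x\mu(y)\,dy\quad(-\pi<x<h),\qquad\psi(x)=0\quad(h<x<\pi).\]
It rises smoothly from $0$ to $1$ on $\Om$ and then jumps back to $0$. We shall pass from $\chi$ to $s$ by way of $\psi+\tl\psi$ and $\psi$.

On $L^2(\Om)$ the kernels of $P^\pm$ and $P$ differ by $\pm d_n(x+y)$. Here $x+y\in[h,2h]$, and $1/\sin(x/2)$ is smooth near this interval. So (\ref{ker}) and (\ref{trn}) give
\begin{equation}\label{narrow}
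\frac{D_n^\pm(\psi+\tl\psi)}{D_n(\psi)}=1+O(\dl)\qquad\text{uniformly in }n.
\end{equation}

The function $u=\psi-s$ is smooth, since the jumps cancel and $u'=\mu-1/2\pi$. Because $s+\tl s-\chi$ is constant, $b=\psi+\tl\psi-\chi$ differs from $u+\tl u$ by a constant and is also smooth. For $k\ne0$ we have $\chi_k=s_k+s_{-k}$ and $b_k=u_k+u_{-k}$, whence
\[\tfrac12\,q(\chi,b)=q(s,u)+\kappa,\qquad\kappa=\sum_k|k|\,(s_k+\tfrac12u_k)\,u_k.\]
Also $u_0=\psi_0-\frac12$, $b_0=2\psi_0-h/\pi$, $b(0)=-1$ and $b(\pi)=0$. Thus (\ref{T}) and (\ref{TH}) read
\begin{align*}
\frac{D_n(\psi)}{D_n(s)}&\sim\exp\big(2n\tau\psi_0-n\tau+\tau^2q(s,u)\big),\\
\frac{D_n^\pm(\psi+\tl\psi)}{D_n^\pm(\chi)}&\sim\exp\Big(2n\tau\psi_0-\frac{n\tau h}\pi\mp\frac\tau4+\tau^2q(s,u)+\tau^2\kappa\Big).
\end{align*}
Dividing, we find that for fixed $\dl$
\begin{equation}\label{quot}
D_n^\pm(\chi)\sim\frac{D_n^\pm(\psi+\tl\psi)}{D_n(\psi)}\cdot e^{-n\tau}D_n(s)\cdot\exp\Big(\frac{n\tau h}\pi\pm\frac\tau4-\tau^2\kappa\Big).
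\end{equation}

To compute $\kappa$ we use, for $k\ne0$,
\[s_k=-\frac{e^{-ikh}}{2\pi ik},\qquad u_k=\frac1{2\pi ik}\int e^{-ikx}\mu(x)\,dx,\]
together with the series
\[\ell(x):=\log\Big(2\sin\frac x2\Big)=-\frac12\sum_{k\ne0}\frac{e^{-ikx}}{|k|},\]
which converges uniformly on $[h,2h]$. We obtain
\[4\pi^2\kappa=-2\int\ell(h+x)\,\mu(x)\,dx+\iint\ell(x+y)\,\mu(x)\,\mu(y)\,dx\,dy=-\ell(2h)+O(\dl).\]
As $\tau^2=-4\pi^2\al^2$, this says that $e^{-\tau^2\kappa}=(2\sin h)^{-\al^2}(1+O(\dl))$.

Insert this, (\ref{cauchy}) and (\ref{narrow}) into (\ref{quot}). We see that as $n\to\iy$ every limit point of the quotient of the two sides of (\ref{disc}) is $1+O(\dl)$. The quotient does not depend on $\dl$, so (\ref{disc}) is proved.

\head{IV. Asymptotics of the continuous determinants}

Fix $h\in(0,1)$, put $\rho=R/h$, and let $n$ be the integer part of $\rho$. A dilation carries $W_R(\s)\pm H_R(\s)$ to the identity plus the operator on $L^2(0,h)$ with kernel
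\[(e^\tau-1)\left(\frac{\sin\rho(x-y)}{\pi(x-y)}\pm\frac{\sin\rho(x+y)}{\pi(x+y)}\right).\]
The expression in large parentheses is the kernel of $P^\pm$ plus $r(x-y)\pm r(x+y)$, where
\[r(x)=\frac{\sin\rho x}{\pi x}-d_n(x)=\frac1{2\pi}\int_{n<|t|<\rho}e^{itx}\,dt+\Big(\frac1{\pi x}-\frac1{2\pi\sin(x/2)}\Big)\sin nx.\]
The first term comes from a measure of mass at most $1/\pi$, and the coefficient of $\sin nx$ is smooth near $[-2,2]$. Therefore (\ref{trn}) applies with $\Om=(0,h)$ and with $\|\nu\|$ bounded by an absolute constant. By (\ref{ker}),
\begin{equation}\label{cont}
\left|\frac{\det\,(W_R(\s)\pm H_R(\s))}{D_n^\pm(\chi)}-1\right|\le Ch\qquad\text{for all }R\ge1.
\end{equation}

Denote the right side of (\ref{main}) by $F(R)$. By (\ref{disc}),
\[\frac{D_n^\pm(\chi)}{F(R)}\sim e^{2i\al(R-nh)}\Big(\frac{n\sin h}{R}\Big)^{-\al^2}\qquad(R\to\iy).\]
Here $0\le R-nh<h$ and $(n\sin h)/R\to(\sin h)/h$. Together with (\ref{cont}) this gives
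\[\limsup_{R\to\iy}\left|\frac{\det\,(W_R(\s)\pm H_R(\s))}{F(R)}-1\right|\le Ch.\]
The left side is independent of $h$, and letting $h\to0$ proves the Theorem. \hfill$\Box$

\medskip
Finally we return to \cite{BEW}. The symbol used there on the circle is $\ph=e^{i\pi\al}e^{\tau\chi}$ with $h=\pi/2$, and for it (\ref{disc}) gives
\[\det\,(T_n(\ph)+H_n(\ph))\sim e^{-i\pi\al/2}\,(4n)^{-\al^2}\,G(1+\al)\,G(1-\al).\]
This should replace the formula quoted at the beginning of their Section~IV. Comparison with (\ref{main}) confirms their conclusion that the quotient of the continuous and discrete determinants is asymptotic to $e^{-2i\al R}$ when $n\sim R$.

\end{document}
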